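# A short proof of the simultaneous separation theorem for trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snir and Yuster determined how large two sets can be guaranteed to be if they must be separated by one edge in each of several trees. The answer is a $1/(2r)$ fraction of the common vertices for two trees of maximum degree $r$, and a $2/27$ fraction for three trees of maximum degree $3$. We give a short, self-contained proof. Two averaging steps replace their long case analysis, and an explicit example replaces their random construction. The same proof gives the value $(r-1)/r^3$ for three trees and every $r$, as they conjectured.

## 1. Introduction

Fix an integer $r\ge2$ and a set $L$ of $n\ge2$ *labels*. Throughout, a *tree* is a finite tree of maximum degree at most $r$ whose vertex set contains $L$. It may also have unlabelled vertices. A tree *separates* two disjoint sets $X,Y\subseteq L$ if deleting some edge leaves $X$ in one component and $Y$ in the other. By convention, the empty set is separated from every set.

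Let $f(r,k,n)$ be the largest integer $m$ such that, for any $k$ trees, there are disjoint sets $X,Y\subseteq L$ with $|X|,|Y|\ge m$ that are separated by each of the trees. Put
$$f(r,k)=\lim_{n\to\infty}f(r,k,n)/n.$$

### Previous results

Jordan's centroid theorem [2] gives $f(r,1)=1/r$. The main theorem of Snir and Yuster [3, Theorem 1.1] is
$$f(r,2)=\frac1{2r},\qquad f(3,3)=\frac2{27}.$$
They also showed that $f(2,k)=2^{-k}$, and conjectured that $f(r,3)=(r-1)/r^3$ for all $r$ [3, Conjecture 1.2].

The hard part of their theorem is $f(3,3)\ge2/27$. It rests on [3, Lemma 2.6], whose proof takes a full section. That proof has eight terminal cases nested up to five levels deep, auxiliary constants such as $1/54$, $1/108$ and $0.7$, and sign checks for cubic polynomials in two variables. Their upper bounds use random labellings and Azuma's inequality.

Currie et al. [1] later pointed out that the lower bound for two binary trees follows from an observation of Spencer [4]. They also noted that the bound for three trees is substantially different, since one cannot use arbitrary balanced cuts. I know of no other proof of that bound, and of no earlier proof of the conjecture.

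### What is new

**Theorem.** *For every $r\ge2$,*
$$f(r,2)=\frac1{2r}\qquad\text{and}\qquad f(r,3)=\frac{r-1}{r^3}.$$
*In particular, $f(3,3)=2/27$. Moreover, for all $n\ge 2$,*
$$f(r,2,n)\ge\frac{n-1}{2r},\qquad f(r,3,n)\ge\frac{(r-1)n}{r^3}-\frac1r. \tag{1}$$
*For $r\ge3$, we have $f(r,2,n)=n/(2r)$ whenever $2r(r-1)$ divides $n$, and $f(r,3,n)=(r-1)n/r^3$ whenever $r^3(r-1)$ divides $n$.*

We keep the plan of [3], which is to find a good pair of sets for two trees and then cut it with the third. Lemmas 1 and 2 below are known, and we include their proofs. There are two new ingredients.

* Lemma 3 extends [3, Lemma 2.6] to every degree. Its proof averages twice and examines three candidate pairs.
* The examples in Section 3 adapt the tree shapes of [3], but are labelled by a Cartesian product. They need no probability.

No outside result is used. The existence of the limits in the Theorem follows from the proof.

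## 2. Lower bounds

**Lemma 1** (Jordan). *Let $T$ be a tree and $S\subseteq L$. There are $r$ disjoint, possibly empty, subsets of $S$, called* branches, *that cover all but at most one element of $S$. Each branch has size at most $|S|/2$ and is separated by $T$ from the rest of $S$.*

*In particular, a largest branch and its complement in $S$ both have size at least $(|S|-1)/r$.*

*Proof.* Choose a vertex $v$ that minimizes the sum of its distances to the elements of $S$. No component of $T-v$ contains more than half of $S$, since otherwise moving $v$ one step into that component would decrease the sum. Intersect the at most $r$ components with $S$, and add empty sets if needed. ∎

The next lemma adds one tree. Its argument is that of [3, 4].

**Lemma 2.** *Let $X,Y\subseteq L$ be disjoint, with $|X|,|Y|\ge s$ and $|X|+|Y|\ge rs+1$. Then every tree separates some $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|,|Y'|\ge s/2$.*

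*Proof.* By Lemma 1, we can partition $X\cup Y$ into two sets $U,V$ of size at least $s$ that the tree separates. Every row sum and column sum of
$$\begin{pmatrix}|X\cap U|&|X\cap V|\\ |Y\cap U|&|Y\cap V|\end{pmatrix}$$
is at least $s$. If each of the two diagonals had an entry below $s/2$, these entries would form a row or column with sum below $s$. So one diagonal gives $X'$ and $Y'$. ∎

We now come to the main step.

**Lemma 3.** *Let $t=2(r-1)(n-2)/r^3$. For any two trees there are sets $X,Y$, separated by both, with*
$$|X|,|Y|\ge t\qquad\text{and}\qquad |X|+|Y|\ge rt.$$

*Proof.* Apply Lemma 1 to both trees with $S=L$. Let $B$ be a largest of the $2r$ branches, and let $A_1,\dots,A_r$ be the branches of the other tree. Both trees separate each of the pairs
$$P_i=(A_i\setminus B,\ B\setminus A_i),\qquad Q_i=\big(A_i\cap B,\ L\setminus(A_i\cup B)\big).$$
Since $|A_i|\le|B|\le n/2$, the second set of each pair is at least as large as the first. The total sizes of $P_i$ and $Q_i$ are $|A_i\triangle B|$ and $n-|A_i\triangle B|$, respectively.

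Put $\sigma=\sum_i|A_i\setminus B|$, so that $\sigma\ge n-1-|B|$. From $|B|\le n/2$ and $r^2\ge4(r-1)$ we get
$$\sigma\ge \frac{n-2}{2}\ge rt. \tag{2}$$
From $|B|\ge(n-1)/r$ we get
$$\sigma+(r-1)|B|\ \ge\ n-1+(r-2)\frac{n-1}{r}\ \ge\ r^2t. \tag{3}$$

Each element of $B$ lies outside at least $r-1$ of the sets $A_i$. Hence $\sum_i|A_i\triangle B|\ge\sigma+(r-1)|B|$, and by (3) some $i$ has $|A_i\triangle B|\ge rt$. If $|A_i\setminus B|\ge t$, take $P_i$.

Otherwise, some $j\ne i$ has $|A_j\setminus B|\ge(\sigma-t)/(r-1)$. By (2) and (3), respectively,
$$|A_j\setminus B|\ge t\qquad\text{and}\qquad |A_j\cup B|\ge\frac{\sigma-t}{r-1}+|B|\ge(r+1)t.$$
If $|A_j\triangle B|\ge rt$, take $P_j$.

Otherwise, take $Q_j$. Its first set has size $|A_j\cup B|-|A_j\triangle B|>t$, and its total size exceeds $n-rt$, which is at least $rt$ by (2). ∎

**Proof of (1).** Given two trees, use Lemma 1 on the first to partition $L$ into two separated sets of size at least $s=(n-1)/r$. Apply Lemma 2 to the second tree. This gives $f(r,2,n)\ge(n-1)/(2r)$.

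Given three trees, apply Lemma 3 to the first two. Then apply Lemma 2 to the third, with $s=t-1/r$. This gives
$$f(r,3,n)\ \ge\ \frac s2\ =\ \frac{(r-1)n}{r^3}-\frac{2(r-1)}{r^3}-\frac1{2r}\ \ge\ \frac{(r-1)n}{r^3}-\frac1r. \qquad ∎$$

## 3. Upper bounds

Write $[m]=\{1,\dots,m\}$, and assume first that $r\ge3$. For integers $2\le a_1,\dots,a_k\le r$ and $q\ge1$, let
$$L=[a_1]\times\cdots\times[a_k]\times[r-1]\times[q],\qquad n=|L|.$$
An *$i$-block* is a subset of $L$ obtained by fixing coordinate $i$, where $1\le i\le k$. Fixing coordinate $k+1$ as well divides each $i$-block into $r-1$ *$i$-cells*.

The tree $T_i$ has an unlabelled root with one unlabelled child for each $i$-block. From this child hang $r-1$ paths, whose vertex sets are the $i$-cells of that block, each in any order. All degrees are at most $r$.

The labels below any edge of $T_i$ form either an $i$-block or a subset of an $i$-cell. So if $T_i$ separates two nonempty sets, the following hold.

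* **(a)** One of the two sets lies in an $i$-block.
* **(b)** If either set lies in no $i$-cell, then the other misses some $i$-block.

For (a), take the set below the cut edge. For (b), call the sets $X,Y$ and suppose that $X$ lies in no $i$-cell. If $X$ is below the edge, then the labels below the edge form a whole block, which $Y$ misses. If $Y$ is below the edge, then it lies in one block and misses the others.

In the next two paragraphs, $X$ and $Y$ are nonempty sets separated by all the $T_i$.

**Two trees.** Take $(a_1,a_2)=(r,2)$, so $n=2r(r-1)q$. By (a), we may assume that $X$ lies in a $1$-block. Suppose $|X|>n/(2r)$, so that $X$ fills more than half of this block. Then $X$ meets both $2$-blocks. It lies in no $1$-cell, because $1/(r-1)\le1/2$. By (b), $Y$ lies in a $2$-cell and misses a $1$-block. Thus
$$|Y|\le\frac1{2(r-1)}\cdot\frac{r-1}{r}\cdot n=\frac n{2r}.$$
Hence $f(r,2,n)\le n/(2r)$.

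**Three trees.** Take $a_1=a_2=a_3=r$, so $n=r^3(r-1)q$. By (a), one of the two sets lies in a block for two of the three trees. By symmetry, we may assume that $X$ lies in the intersection of a $1$-block and a $2$-block, which has size $n/r^2$. Suppose $|X|>(r-1)n/r^3$, so that $X$ fills more than a fraction $(r-1)/r$ of this intersection. Then $X$ meets every $3$-block. It lies in no $1$-cell and no $2$-cell, because $1/(r-1)\le(r-1)/r$. By (b), $Y$ lies in a $3$-cell and misses both a $1$-block and a $2$-block. Thus
$$|Y|\le\frac1{r(r-1)}\Big(\frac{r-1}{r}\Big)^2 n=\frac{(r-1)n}{r^3}.$$
Hence $f(r,3,n)\le(r-1)n/r^3$.

**The case $r=2$.** Let $L=[N]^k$, and let $T_i$ be a path that lists $L$ in nondecreasing order of coordinate $i$. Suppose all these paths separate $X$ and $Y$. The projections of $X$ and $Y$ to coordinate $i$ share at most one value, so their sizes $u_i,v_i$ satisfy $u_i+v_i\le N+1$. Therefore
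$$|X|\,|Y|\le\prod_{i=1}^k u_iv_i\le\Big(\frac{N+1}2\Big)^{2k}.$$
Hence $f(2,k,N^k)\le(N+1)^k/2^k$.

**End of the proof of the Theorem.** The function $f(r,k,n)$ is nondecreasing in $n$, since a label can be erased. In each construction, any $n$ can be rounded up to an admissible size $n+o(n)$. So, as $n\to\infty$,
$$f(r,2,n)\le \frac{n}{2r}+o(n),\qquad f(r,3,n)\le\frac{(r-1)n}{r^3}+o(n).$$
Together with (1), this shows that the limits exist and have the stated values. For $r\ge3$ and admissible $n$, our upper bounds are integers that exceed the bounds in (1) by less than $1$. This gives the exact values. ∎

**Remark.** The bound $f(r,3)\le(r-1)/r^3$ is stated for all $r$ in [3, Theorem 2.2], using trees with two paths below each child of the root. For $r\ge4$ that construction needs a correction. Case (v) of its verification, with $\alpha=1/(2r)$, gives separated sets of densities $(r-1)^2/(2r^3)$ and $(2r-1)/(2r^3)$, and both exceed $(r-1)/r^3$. Using $r-1$ paths, as above, repairs this. The main theorem of [3] is unaffected.

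## 4. Phylogenetic trees

This section is not needed for the Theorem. It shows that the same proof also gives the phylogenetic version [3, Theorem 1.3].

Let $n\ge3$. Define $g(k,n)$ as $f(3,k,n)$, but allow only trees whose leaf set is $L$ and whose other vertices have degree $3$.

**Corollary.** *We have $g(2,n)\ge n/6$, with equality if $12\mid n$, and $g(3,n)\ge2n/27$, with equality if $54\mid n$. For all $n$, both bounds are tight up to an additive constant.*

*Proof.* If $|S|\ge2$, the vertex $v$ in Lemma 1 can be chosen outside $S$. Indeed, moving from a leaf in $S$ to its unlabelled neighbour changes the distance sum by $2-|S|\le0$. The branches then cover all of $S$.

Consequently, Lemma 2 holds for $s>0$ with $3s$ in place of $3s+1$. Lemma 3 holds with $t=4n/27$, because now $\sigma=n-|B|$ and $|B|\ge n/3$, so (2) and (3) become
$$\sigma\ge n/2\ge3t,\qquad \sigma+2|B|\ge4n/3=9t.$$
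The proof of (1), with $s=n/3$ and $s=t$ respectively, gives the lower bounds.

For the upper bounds, take $r=3$ in Section 3. Replace each hanging path by a rooted binary tree whose leaf set is the same cell, and suppress the root of $T_i$ if it has degree $2$. Properties (a) and (b) still hold, so the same bounds follow when $12\mid n$ or $54\mid n$, respectively. Finally, $g(k,n)$ is nondecreasing in $n$, since one can delete a leaf and suppress its neighbour. ∎
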